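\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}
\numberwithin{equation}{section}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Isom}{\mathsf{Isom}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of smooth equivalence]{A short proof of smooth equivalence for families of strongly pseudoconvex domains}
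\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaussier, Gong, and Zimmer proved that biholomorphisms between two smooth families of rigid strongly pseudoconvex domains vary smoothly with the parameter. We give a short proof of their theorem. The main step is a result on families of Riemannian isometries whose proof uses only the exponential map and the implicit function theorem. It needs no real analyticity and no hypothesis on the fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the dependence of biholomorphisms on a parameter $t\in\Tc$. The following question was raised for domains in $\Cb^d$ by Bertrand and Gong~\cite{BG}.

\begin{question}\label{question}
If two smooth families of domains are biholomorphic for each value of the parameter, can the biholomorphisms be chosen to vary smoothly?
\end{question}

We consider the same families as~\cite{GGZ}.

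\begin{definition}\label{defn:family}
Let $\Omega_t\subset\Cb^d$, $t\in\Tc$, be smoothly bounded strongly pseudoconvex domains. They form a \emph{smooth family} if, for $t$ near any given $t_0$, we can write $\overline{\Omega_t}=\Phi_t(\overline{\Omega_{t_0}})$, where the $\Phi_t$ are embeddings into $\Cb^d$ of a fixed neighborhood $\Uc$ of $\overline{\Omega_{t_0}}$ and $(z,t)\mapsto\Phi_t(z)$ is smooth.
\end{definition}

Gaussier and Gong~\cite{GG} showed that the answer to Question~\ref{question} is negative in general. For rigid domains (those with trivial biholomorphism group) they proved continuity in $t$, and smoothness when $d=1$. Gaussier, Gong, and Zimmer then settled the rigid case in every dimension, together with a Riemannian analogue. Our purpose is to give simpler proofs of these two theorems.

\begin{theorem}[{\cite[Theorem 1.3]{GGZ}}; see Section~\ref{sec:domains} below]\label{thm:domains}
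Let $\{\Omega_t\}_{t\in\Tc}$ and $\{\hat\Omega_t\}_{t\in\Tc}$ be smooth families of strongly pseudoconvex domains in $\Cb^d$. Assume that, for every $t$,
\begin{enumerate}
\item[$(a)$] $\Aut(\Omega_t)$ is trivial, and
\item[$(b)$] $F_t:\Omega_t\to\hat\Omega_t$ is a biholomorphism.
\end{enumerate}
Then $(p,t)\mapsto F_t(p)$ is smooth.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{GGZ}}; see Section~\ref{sec:compact} below]\label{thm:compact}
Let $\{g_t\}_{t\in\Tc}$ and $\{\hat g_t\}_{t\in\Tc}$ be smooth families of Riemannian metrics on compact manifolds $M$ and $\hat M$. Assume that, for every $t$,
\begin{enumerate}
\item[$(a)$] $\Isom(M,g_t)$ is trivial, and
\item[$(b)$] $F_t:(M,g_t)\to(\hat M,\hat g_t)$ is an isometry.
\end{enumerate}
Then $(p,t)\mapsto F_t(p)$ is smooth.
\end{theorem}

As in~\cite{GGZ}, both follow from a general statement that upgrades continuity to smoothness.

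\begin{theorem}[see Section~\ref{sec:general} below]\label{thm:general}
Let $\{g_t\}_{t\in\Tc}$ and $\{\hat g_t\}_{t\in\Tc}$ be smooth families of Riemannian metrics on manifolds $M$ and $\hat M$. Let $\{J_t\}$ and $\{\hat J_t\}$ be smooth families of endomorphisms of $TM$ and $T\hat M$, possibly zero. Assume that
\begin{enumerate}
\item[$(a)$] each $F_t:M\to\hat M$ is a diffeomorphism with $F_t^*\hat g_t=g_t$ and $F_t^*\hat J_t=J_t$,
\item[$(b)$] for each $t$, the only vector field $X$ on $M$ with $\Lc_Xg_t=0$ and $\Lc_XJ_t=0$ is $X=0$, and
\item[$(c)$] $(p,t)\mapsto F_t(p)$ is continuous.
\end{enumerate}
Then $(p,t)\mapsto F_t(p)$ is smooth.
\end{theorem}

\begin{remark}
If $g_t$ is complete and $\Isom(M,g_t)$ is discrete, then $(b)$ holds by Observation~\ref{obs:killing}. So the case $J_t=\hat J_t=0$ contains \cite[Theorem 1.7]{GGZ}, and shows that the hypotheses made there on real analyticity and on $\pi_1(M)$ can be dropped.
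\end{remark}

The plan of applying the implicit function theorem to constraints on the $1$-jet of $F_t$ is taken from~\cite{GGZ}, as is the use of the Bergman metric. In that paper the constraints are Taylor coefficients of the metric and of transition maps between normal charts. Analytic continuation shows that together they define an injective map. The Noetherian property of analytic sets then reduces them to a finite number, and the constant rank theorem finds a point where the resulting map is an immersion. For Theorem~\ref{thm:compact}, the metrics are first made analytic by the Ricci flow.

We do not construct any constraints. Instead we take \emph{all} smooth equations that the $1$-jet happens to satisfy, and linearize them. A vector in the common kernel produces a global Killing field, and so is zero. Linear algebra then selects finitely many equations to which the implicit function theorem applies. Carrying the complex structure $J_t$ along also makes it unnecessary to classify the isometries of the Bergman metric. The idea of combining a jet parametrization with the absence of infinitesimal deformations is familiar from rigidity problems for CR maps; see Della Sala--Lamel--Reiter~\cite{DLR}.

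To deduce Theorem~\ref{thm:domains} we use two known facts about families of domains, both of which are also used in~\cite{GGZ}: the Bergman kernel is smooth in $t$, and $F_t$ is continuous in $t$. With these facts the proof is complete at the end of Section~\ref{sec:domains}. For completeness, Appendix~\ref{sec:appendix} gives direct proofs of both, which avoid Hamilton's theory of non-coercive boundary value problems.

\section{Preliminaries}

\subsection{Notations}
Smooth means $C^\infty$, and $\Tc$ is an open subset of a smooth manifold. We write $\Lc_X$ for the Lie derivative. The \emph{$1$-jet} of a map $f$ at $y$ is the pair $(f(y),df_y)$.

\subsection{Riemannian manifolds}
Let $\{g_t\}$ be a smooth family of metrics on $M$, not necessarily complete. The map $(v,t)\mapsto\exp^{g_t}_y(v)$, where $v\in T_yM$, is defined and smooth on an open neighborhood of the zero section in $TM\times\Tc$. The inverse function theorem, applied to $(v,t)\mapsto(y,\exp_y^{g_t}(v),t)$, gives the following.

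\begin{observation}\label{obs:log}
Given $q\in M$ and $t_0\in\Tc$, there is a neighborhood $U$ of $q$ such that, for $x,y\in U$ and $t$ near $t_0$, the equation $\exp^{g_t}_y(v)=x$ has a unique solution $v=\log^{g_t}_y(x)$ in a fixed neighborhood of $0_q$ in $TM$. This solution is smooth in $(x,y,t)$.
\end{observation}

An isometry $f:(M,g)\to(\hat M,\hat g)$ preserves geodesics, so
\begin{equation}\label{eqn:exp}
f\circ\exp^g_y=\exp^{\hat g}_{f(y)}\circ\, df_y .
\end{equation}

A \emph{Killing field} is a vector field $X$ with $\Lc_Xg=0$. It satisfies $X\big(g(X,X)\big)=0$, so its integral curves have constant speed. When $g$ is complete, they therefore cannot leave every compact set in finite time. This proves the following.

\begin{observation}\label{obs:killing}
A Killing field of a complete metric generates a one-parameter group of isometries.
\end{observation}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

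\subsection*{Notations and reductions}
Fix $p\in M$ and $t_0\in\Tc$. We show that $(x,t)\mapsto F_t(x)$ is smooth near $(p,t_0)$. Identifying $\hat M$ with $M$ by $F_{t_0}$, we may assume that
$$
F_{t_0}=\id_M,\qquad \hat g_{t_0}=g_{t_0},\qquad \hat J_{t_0}=J_{t_0}.
$$
Let $M_0$ be the component of $M$ containing $p$, and fix a chart around $p$. For $t$ near $t_0$, let
$$
a(t)\in\Rb^N,\qquad N=\dim M+(\dim M)^2,
$$
be the $1$-jet of $F_t$ at $p$, written in this chart. Put $a_0=a(t_0)$.

The map $a$ is continuous near $t_0$. Indeed, if $v\in T_pM$ is short, then so is $d(F_t)_pv$, because $F_t$ is an isometry. So \eqref{eqn:exp} gives
$$
d(F_t)_pv=\log^{\hat g_t}_{F_t(p)}\Big(F_t\big(\exp^{g_t}_p(v)\big)\Big)
$$
for $t$ near $t_0$, and the right side is continuous by $(c)$.

\subsection*{Step 1: Expressing $F_t$ in terms of its $1$-jet}

\begin{lemma}\label{lem:param}
For each $q\in M_0$ there are an open neighborhood $U_q$ of $q$ and a smooth $M$-valued map $\Theta_q(x,b,t)$, defined for $x\in U_q$ and $(b,t)$ near $(a_0,t_0)$, such that
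\begin{equation}\label{eqn:param}
F_t(x)=\Theta_q(x,a(t),t)\quad\text{for all $x\in U_q$ and all $t$ near $t_0$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be the set of $q\in M_0$ for which the assertion holds. It is open. Given $q\in M_0$, let $U$ be as in Observation~\ref{obs:log}. By \eqref{eqn:exp},
\begin{equation}\label{eqn:local}
F_t(x)=\exp^{\hat g_t}_{F_t(y)}\Big(d(F_t)_y\log^{g_t}_y(x)\Big)
\end{equation}
for $x,y\in U$ and $t$ near $t_0$. For fixed $y$, the right side is a smooth function of $x$, $t$, and the $1$-jet of $F_t$ at $y$. Taking $q=y=p$ shows that $p\in S$.

If $q\in\overline S$, choose $y\in S\cap U$. The $1$-jet of $F_t$ at $y$ is that of $\Theta_y(\cdot,a(t),t)$, so it is a smooth function of $(a(t),t)$. Substituting this in \eqref{eqn:local} shows that $q\in S$. Thus $S$ is also closed, and $S=M_0$.
\end{proof}

\subsection*{Step 2: Linearizing the relations}
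Call a smooth real function $h(b,t)$, defined near $(a_0,t_0)$, a \emph{relation} if
$$
h(a(t),t)=0\quad\text{for all $t$ near $t_0$.}
$$
The neighborhoods may depend on $h$. For $\xi\in\Rb^N$ and any smooth map $h(b,t)$, write
$$
\partial_\xi h=\frac{d}{ds}\Big|_{s=0}h(a_0+s\xi,t_0).
$$

\begin{lemma}\label{lem:key}
If $\partial_\xi h=0$ for every relation $h$, then $\xi=0$.
\end{lemma}

\begin{proof}
Since $\Theta_q(x,a_0,t_0)=x$, the formula
$$
X_q(x)=\partial_\xi\Theta_q(x,\cdot,\cdot)\in T_xM
$$
defines a smooth vector field on $U_q$. We use three kinds of relations, all of which come from \eqref{eqn:param}.

First, fix $x\in U_q\cap U_{q'}$. In a chart around $x$, the components of
$$
\Theta_q(x,b,t)-\Theta_{q'}(x,b,t)
$$
are relations. Applying $\partial_\xi$ gives $X_q(x)=X_{q'}(x)$. So the $X_q$ define a single smooth vector field $X$ on $M_0$, which we extend by zero to $M$.

Second, fix $x\in U_q$. For $(b,t)$ near $(a_0,t_0)$, the map $\Theta_q(\cdot,b,t)$ has invertible differential at $x$. By $(a)$, the components at $x$ of the tensors
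$$
\Theta_q(\cdot,b,t)^*\hat g_t-g_t\qquad\text{and}\qquad\Theta_q(\cdot,b,t)^*\hat J_t-J_t
$$
are relations. The maps $\Theta_q(\cdot,a_0+s\xi,t_0)$ equal the identity at $s=0$ and have velocity $X$ there. So applying $\partial_\xi$ gives $\Lc_Xg_{t_0}=0$ and $\Lc_XJ_{t_0}=0$ at $x$. Since $q$ and $x$ are arbitrary, $X=0$ by $(b)$.

Third, in the chart around $p$, the components of
$$
\big(\text{$1$-jet of $\Theta_p(\cdot,b,t)$ at $p$}\big)-b
$$
are relations. Applying $\partial_\xi$ shows that $\xi$ is the $1$-jet of $X$ at $p$. Hence $\xi=0$.
\end{proof}

\subsection*{Step 3: Finishing the proof}
By Lemma~\ref{lem:key}, the linear forms $\xi\mapsto\partial_\xi h$, where $h$ runs over the relations, span $(\Rb^N)^*$. Choose relations $h_1,\dots,h_N$ whose linear forms are a basis. By the implicit function theorem, the set
$$
\{(b,t):h_1(b,t)=\dots=h_N(b,t)=0\}
$$
is, near $(a_0,t_0)$, the graph of a smooth function of $t$. It contains $(a(t),t)$ for $t$ near $t_0$, and $a$ is continuous. So $a$ coincides with that smooth function near $t_0$. By \eqref{eqn:param}, the map $(x,t)\mapsto F_t(x)$ is smooth near $(p,t_0)$. \qed

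\section{Families of isometries of compact manifolds}\label{sec:compact}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
We apply Theorem~\ref{thm:general} with $J_t=\hat J_t=0$. Condition $(b)$ there holds by Observation~\ref{obs:killing}, so only continuity remains. We check it as in~\cite{GGZ}.

Let $t_n\to t_0$. With respect to $g_{t_0}$ and $\hat g_{t_0}$, the maps $F_{t_n}$ and their inverses have Lipschitz constants $1+o(1)$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence converging uniformly to a distance-preserving bijection. Such a bijection is a Riemannian isometry on each component, by Myers--Steenrod~\cite{MS}. It equals $F_{t_0}$ because $\Isom(M,g_{t_0})$ is trivial. Hence $F_{t_n}\to F_{t_0}$ uniformly.
\end{proof}

\section{Families of biholomorphisms}\label{sec:domains}

The Bergman metric of a bounded domain has K\"ahler potential $\log K(z,z)$, where $K$ is the Bergman kernel. Biholomorphisms are isometries for this metric. It is complete on every bounded pseudoconvex domain with $C^1$ boundary~\cite{Ohsawa}.

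We now state the two facts mentioned in the introduction. The first is a consequence of Hamilton's work~\cite{Hamilton}; see also \cite{GK} and \cite[Lemma 2.1]{Wang}. The second is due to Gaussier and Gong~\cite[Theorem 1.3]{GG}. Both are proved in Appendix~\ref{sec:appendix}.

\begin{proposition}\label{prop:kernel}
For a smooth family $\{\Omega_t\}$ of strongly pseudoconvex domains, $K_{\Omega_t}(z,w)$ is smooth on $\{(z,w,t):z,w\in\Omega_t\}$.
\end{proposition}

\begin{proposition}\label{prop:continuity}
Under the hypotheses of Theorem~\ref{thm:domains}, the map $(p,t)\mapsto F_t(p)$ is continuous.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:domains}]
Fix $t_0$, and let $\Phi_t$ and $\hat\Phi_t$ be as in Definition~\ref{defn:family} for the two families. On $M=\Omega_{t_0}$, let $g_t$ and $J_t$ be the pullbacks by $\Phi_t$ of the Bergman metric and the complex structure of $\Omega_t$. Define $\hat g_t$ and $\hat J_t$ on $\hat M=\hat\Omega_{t_0}$ in the same way. These families are smooth by Proposition~\ref{prop:kernel}. The maps
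$$
G_t=\hat\Phi_t^{-1}\circ F_t\circ\Phi_t:M\to\hat M
$$
satisfy condition $(a)$ of Theorem~\ref{thm:general}. They satisfy $(c)$ by Proposition~\ref{prop:continuity}.

Suppose $\Lc_Xg_t=0$ and $\Lc_XJ_t=0$. By Observation~\ref{obs:killing}, $X$ has a global flow. This flow preserves $J_t$, so $\Phi_t$ conjugates it into $\Aut(\Omega_t)=\{\id\}$. Hence $X=0$, and $(b)$ holds.

By Theorem~\ref{thm:general}, $(p,t)\mapsto G_t(p)$ is smooth. Therefore $F_t=\hat\Phi_t\circ G_t\circ\Phi_t^{-1}$ is jointly smooth for $t$ near $t_0$.
\end{proof}

\appendix

\section{Continuity and Bergman kernels in families of domains}\label{sec:appendix}

In this appendix we derive Propositions~\ref{prop:kernel} and~\ref{prop:continuity} from a single inequality. Both statements are local in $t$, so we take $t$ in a small ball about $t_0=0$ in a Euclidean space. Write $\Omega=\Omega_0$. Replacing $\Phi_t$ by $\Phi_t\circ\Phi_0^{-1}$, we assume that $\Phi_0=\id$. We write $u\cdot v=\sum u_jv_j$, and we regard $\partial\rho(w)$ both as a $(1,0)$-form and as the vector of its coefficients.

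\subsection{Support functions}

\begin{lemma}\label{lem:support}
There are a neighborhood $V$ of $\overline\Omega$ and $c>0$ with the following property. For small $t$ there are defining functions $\rho_t$ of $\Omega_t\Subset V$ and maps $h_t:V\times V\to\Cb^d$, all jointly smooth in the variables and $t$, such that $h_t(z,w)$ is holomorphic in $z$, $h_t(w,w)=\partial\rho_t(w)$, and
\begin{equation}\label{eqn:support}
2\re\big(h_t(z,w)\cdot(w-z)\big)\ \geq\ \rho_t(w)-\rho_t(z)+c|z-w|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Forn\ae ss' embedding theorem~\cite{Fornaess} provides a pseudoconvex neighborhood $\Omega'$ of $\overline\Omega$ and a holomorphic embedding $\iota:\Omega'\to\Cb^k$ such that $\Omega$ is the preimage of a smoothly bounded strongly convex domain, whose boundary $\iota$ meets transversally. Thus $\Omega$ has a defining function $\rho=\sigma\circ\iota$, where $\sigma$ is smooth with positive definite real Hessian on $\Cb^k$.

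By Hefer's lemma (see~\cite{Range}), $\iota(w)-\iota(z)=B(z,w)(w-z)$ for a holomorphic matrix $B$ on $\Omega'\times\Omega'$. Put $h_0(z,w)=\partial\sigma(\iota(w))B(z,w)$. Then $h_0(w,w)=\partial\rho(w)$. On a neighborhood $V\Subset\Omega'\cap\Uc$ of $\overline\Omega$, the strong convexity of $\sigma$ gives \eqref{eqn:support} for $t=0$.

Now put $\rho_t=\rho\circ\Phi_t^{-1}$ and $h_t(z,w)=h_0(z,w)+\partial(\rho_t-\rho)(w)$. Near $\overline V$ we have $\rho_t-\rho\to0$ in $C^2$ as $t\to0$. So by Taylor's formula, \eqref{eqn:support} persists for small $t$ with $c/2$ in place of $c$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:continuity}}
We use Pinchuk's scaling method~\cite{Pinchuk}, together with the following classical argument of H.~Cartan.

\begin{lemma}\label{lem:cartan}
Let $D,D'\subset\Cb^d$ be domains, each the interior of its closure. Let $f_n:D_n\to D_n'$ be biholomorphisms of open sets, where every compact subset of $D$ (resp.\ $D'$) lies in $D_n$ (resp.\ $D'_n$) for large $n$. Suppose that $f_n\to f:D\to\overline{D'}$ and $f_n^{-1}\to g:D'\to\overline D$ locally uniformly, and that $f(p)\in D'$ for some $p\in D$. Then $f$ is a biholomorphism onto $D'$.
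\end{lemma}

\begin{proof}
Since $g\circ f=\id$ near $p$, neither Jacobian vanishes identically. By Hurwitz's theorem neither vanishes anywhere. So $f$ and $g$ are open, which gives $f(D)\subset D'$ and $g(D')\subset D$. Passing to the limit shows that they are mutually inverse.
\end{proof}

Let $t_n\to0$. It suffices to show that a subsequence of $F_{t_n}$ converges to $F_0$ locally uniformly on $\Omega$, so we pass to subsequences freely. By Montel's theorem we may assume that $F_{t_n}$ and $F_{t_n}^{-1}$ converge. Fix $p\in\Omega$ and let $w=\lim F_{t_n}(p)$. If $w\in\hat\Omega_0$, then $\lim F_{t_n}$ is a biholomorphism onto $\hat\Omega_0$ by Lemma~\ref{lem:cartan}. It equals $F_0$ because $\Aut(\Omega)$ is trivial.

Suppose instead that $w\in\partial\hat\Omega_0$, and take $\rho_t,h_t$ from Lemma~\ref{lem:support} for the family $\{\hat\Omega_t\}$. Let $w_n\in\partial\hat\Omega_{t_n}$ be a point nearest to $F_{t_n}(p)$, at distance $\epsilon_n\to0$. Let $\pi_n:\Cb^d\to\Cb^{d-1}$ be the orthogonal projection to the complex tangent space at $w_n$, written in unitary coordinates; we may assume that $\pi_n$ converges. Put
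$$
L_n(z)=h_{t_n}(z,w_n)\cdot(w_n-z).
$$
The maps $(L_n,\pi_n(\cdot-w_n))$ converge to a map with invertible differential at $w$. So for large $n$ they are holomorphic coordinates on a fixed neighborhood $W$ of $w$. Define
$$
\Lambda_n(z)=\big(\epsilon_n^{-1}L_n(z),\ \epsilon_n^{-1/2}\pi_n(z-w_n)\big),\qquad f_n=(f_n^1,f_n')=\Lambda_n\circ F_{t_n}.
$$
Then $f_n(p)\to(|\partial\rho_0(w)|,0)$, and \eqref{eqn:support} gives
$$
2\re f_n^1\ \geq\ c\,\epsilon_n^{-1}|F_{t_n}-w_n|^2\ \geq\ c|f_n'|^2 .
$$
The functions $f_n^1$ have positive real part and are bounded at $p$, so they are locally bounded on $\Omega$. It follows that $f_n$ is locally bounded and that $F_{t_n}\to w$ locally uniformly.

The function $\rho_{t_n}+2\re L_n$ and its differential vanish at $w_n$. By Taylor's formula, there is a real quadratic form $Q$ such that
$$
\epsilon_n^{-1}\rho_{t_n}\circ(\Lambda_n|_W)^{-1}(\zeta_1,\zeta')\longrightarrow-2\re\zeta_1+Q(\zeta')
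$$
locally uniformly on $\Cb^d$. By Montel's theorem, Lemma~\ref{lem:cartan} now applies to a subsequence of the $f_n$, with $D_n=F_{t_n}^{-1}(W\cap\hat\Omega_{t_n})$, $D=\Omega$, and $D'=\{2\re\zeta_1>Q(\zeta')\}$. So $\Omega$ is biholomorphic to $D'$. But $D'$ is preserved by $\zeta_1\mapsto\zeta_1+i$, whereas $\Aut(\Omega)$ is trivial. This is a contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:kernel}}
We express the Bergman projection through an explicit projection, following Kerzman--Stein~\cite{KS} and Ligocka~\cite{Ligocka}. This device was used in~\cite{CCY} to study the continuity of Szeg\H{o} projections in a family. To differentiate in $t$, we trivialize the family by maps that preserve the complex tangent spaces of the boundary.

\subsubsection*{An explicit projection}
Let $\rho_t,h_t$ be as in Lemma~\ref{lem:support}, write $\rho=\rho_0$, and put
$$
\Psi_t(z,w)=h_t(z,w)\cdot(w-z)-\rho_t(w).
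$$
By \eqref{eqn:support}, on $\overline{\Omega_t}\times\overline{\Omega_t}$ we have
\begin{equation}\label{eqn:lower}
2\re\Psi_t\geq|\rho_t(z)|+|\rho_t(w)|+c|z-w|^2 .
\end{equation}
Let $\eta=\Psi_t^{-1}\,h_t\cdot dw$, and note that $\Psi_t^{-1}h_t\cdot(w-z)=1$ for $w\in\partial\Omega_t$. If $f$ is holomorphic near $\overline{\Omega_t}$ and $z\in\Omega_t$, the Cauchy--Fantappi\`e formula~\cite[Chapter IV]{Range} and Stokes' theorem give
$$
(2\pi i)^df(z)=\int_{\partial\Omega_t}f\,\eta\wedge(\bar\partial_w\eta)^{d-1}=\int_{\Omega_t}f\,(\bar\partial_w\eta)^d .
$$
Expanding $(\bar\partial_w\eta)^d$, we can write this as $f=H_tf$, where
$$
H_tf(z)=\int_{\Omega_t}\frac{N_t(z,w)}{\Psi_t(z,w)^{d+1}}\,f(w)\,dV(w)
$$
and $N_t$ is smooth in $(z,w,t)$ for $z,w\in V$ and holomorphic in $z$. The identity $H_tf=f$ holds for every holomorphic $f\in L^2(\Omega_t)$: apply it with $\rho_t+\epsilon$ in place of $\rho_t$ and let $\epsilon\to0^+$. Also, $H_tf$ is holomorphic for every $f\in L^2(\Omega_t)$.

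\subsubsection*{A contact trivialization}
There is a smooth family of diffeomorphisms $\phi_t:\overline\Omega\to\overline{\Omega_t}$, with $\phi_0=\id$, carrying the complex tangent spaces of $\partial\Omega$ to those of $\partial\Omega_t$. If $d=1$, take $\phi_t=\Phi_t$. If $d\geq2$, these spaces pull back under $\Phi_t$ to a smooth family of contact structures on $\partial\Omega$. Gray's theorem~\cite[Theorem 2.2.2]{Geiges} says that a smooth path of contact structures on a closed manifold is induced by the flow of a time-dependent vector field. That field is given by a pointwise linear formula, so for the paths $s\mapsto st$ it is smooth in $(s,t)$ and vanishes when $t=0$. Extend it to $\overline\Omega$ using a collar, and let $\phi_t$ be its time-one map followed by $\Phi_t$.

On $\overline\Omega\times\overline\Omega$, put $\psi_t(z,w)=\Psi_t(\phi_t(z),\phi_t(w))$ and
$$
\tau(z,w)=|\rho(z)|+|\rho(w)|+|\partial\rho(w)\cdot(w-z)|+|z-w|^2 .
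$$
We claim that, for small $t$ and every multi-index $\alpha$,
\begin{equation}\label{eqn:psi}
|\partial_t^\alpha\psi_t|\leq C_\alpha\tau\qquad\text{and}\qquad|\psi_t|\geq C^{-1}\tau .
\end{equation}
Let $\theta_t=\phi_t^*\partial\rho_t$, a complex-valued $1$-form. Taylor's formula at $z=w$ gives
$$
\partial_t^\alpha\psi_t(z,w)=-\partial_t^\alpha(\rho_t\circ\phi_t)(w)+(\partial_t^\alpha\theta_t)_w(w-z)+O(|z-w|^2).
$$
The first term vanishes on $\partial\Omega$, so it is $O(|\rho(w)|)$. At boundary points $w$, each $\theta_t$ annihilates the fixed space $\ker\partial\rho(w)$, and hence so does $\partial_t^\alpha\theta_t$. Comparing any $w$ with a nearest boundary point, we see that the second term is $O(|\partial\rho(w)\cdot(w-z)|+|\rho(w)|)$. This proves the first inequality. For $t=0$, the second follows from \eqref{eqn:lower} and the same expansion with $\alpha=0$. It persists for small $t$ because $|\psi_t-\psi_0|\leq C'|t|\tau$.

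\subsubsection*{Smoothness in operator norm}
The kernel $\tau^{-d-1}$ defines a bounded operator on $L^2(\Omega)$. Since $\tau(z,w)$ and $\tau(w,z)$ are comparable, this follows from Schur's test and the standard estimate
$$
\int_\Omega\tau(z,w)^{-d-1}|\rho(w)|^{-1/2}\,dV(w)\leq C|\rho(z)|^{-1/2}.
$$
To check the estimate, we need only consider $z$ near $\partial\Omega$ and $w$ near $z$, since $\tau$ is bounded below elsewhere. Use the real coordinates $s=-\rho(w)$, $u=\im\big(\partial\rho(z)\cdot(w-z)\big)$, and the component $x\in\Rb^{2d-2}$ of $w-z$ in $\ker\partial\rho(z)$. Integrating in $x$, $u$, and $s$ in turn gives
$$
\int_{s>0}\big(|\rho(z)|+s+|u|+|x|^2\big)^{-d-1}s^{-1/2}\,dx\,du\,ds=C|\rho(z)|^{-1/2}.
$$

Define a unitary map $U_t:L^2(\Omega_t)\to L^2(\Omega)$ by $U_tf=(f\circ\phi_t)|\det d\phi_t|^{1/2}$. The kernel of $A_t=U_tH_tU_t^{-1}$ is a smooth function times $\psi_t^{-d-1}$. By \eqref{eqn:psi}, each of its $t$-derivatives is $O(\tau^{-d-1})$, uniformly in $t$. By Taylor's formula, $t\mapsto A_t$ is therefore a smooth map into the bounded operators on $L^2(\Omega)$, with the norm topology.

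Let $P_t$ be the Bergman projection of $\Omega_t$, conjugated by $U_t$. Then $A_t$ and $P_t$ are projections with the same range, so $P_tA_t=A_t$ and $A_tP_t=P_t$. Taking adjoints in the second identity gives $P_tA_t^*=P_t$. Hence
$$
P_t=A_t\,(I+A_t-A_t^*)^{-1},
$$
where the inverse exists because $A_t-A_t^*$ is skew-adjoint. Thus $t\mapsto P_t$ is smooth.

Finally, let $\chi$ be a smooth real radial function with integral one and small support, and put $\chi_w=\chi(\cdot-w)$. When $\chi_z$ and $\chi_w$ are supported in $\Omega_t$, the mean value property gives
$$
K_{\Omega_t}(z,w)=\langle P_tU_t\chi_w,\,U_t\chi_z\rangle_{L^2(\Omega)} .
$$
The right side is smooth in $(z,w,t)$. \qed

\begin{thebibliography}{GGZ23}

\bibitem[BG14]{BG} F.~Bertrand and X.~Gong, \emph{Dirichlet and Neumann problems for planar domains with parameter}, Trans. Amer. Math. Soc. \textbf{366} (2014), 159--217.

\bibitem[CCY15]{CCY} J.~S. Case, S.~Chanillo, and P.~Yang, \emph{The CR Paneitz operator and the stability of CR pluriharmonic functions}, arXiv:1502.01994.

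\bibitem[DLR15]{DLR} G.~Della Sala, B.~Lamel, and M.~Reiter, \emph{Local and infinitesimal rigidity of hypersurface embeddings}, arXiv:1507.08842.

\bibitem[For76]{Fornaess} J.~E. Forn\ae ss, \emph{Embedding strictly pseudoconvex domains in convex domains}, Amer. J. Math. \textbf{98} (1976), 529--569.

\bibitem[Gei08]{Geiges} H.~Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem[GG20]{GG} H.~Gaussier and X.~Gong, \emph{Smooth equivalence of deformations of domains in complex Euclidean spaces}, Int. Math. Res. Not. (2020); arXiv:1709.09947.

\bibitem[GGZ23]{GGZ} H.~Gaussier, X.~Gong, and A.~Zimmer, \emph{Smooth equivalence of families of strongly pseudoconvex domains}, arXiv:2311.04111.

\bibitem[GK82]{GK} R.~E. Greene and S.~G. Krantz, \emph{Deformation of complex structures, estimates for the $\bar\partial$ equation, and stability of the Bergman kernel}, Adv. Math. \textbf{43} (1982), 1--86.

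\bibitem[Ham79]{Hamilton} R.~S. Hamilton, \emph{Deformation of complex structures on manifolds with boundary. II. Families of non-coercive boundary value problems}, J. Differential Geom. \textbf{14} (1979), 409--473.

\bibitem[KS78]{KS} N.~Kerzman and E.~M. Stein, \emph{The Szeg\H{o} kernel in terms of Cauchy--Fantappi\`e kernels}, Duke Math. J. \textbf{45} (1978), 197--224.

\bibitem[Lig84]{Ligocka} E.~Ligocka, \emph{The H\"older continuity of the Bergman projection and proper holomorphic mappings}, Studia Math. \textbf{80} (1984), 89--107.

\bibitem[MS39]{MS} S.~B. Myers and N.~E. Steenrod, \emph{The group of isometries of a Riemannian manifold}, Ann. of Math. \textbf{40} (1939), 400--416.

\bibitem[Ohs81]{Ohsawa} T.~Ohsawa, \emph{A remark on the completeness of the Bergman metric}, Proc. Japan Acad. Ser. A \textbf{57} (1981), 238--240.

\bibitem[Pin91]{Pinchuk} S.~Pinchuk, \emph{The scaling method and holomorphic mappings}, Proc. Sympos. Pure Math. \textbf{52}, Part 1, Amer. Math. Soc., 1991, 151--161.

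\bibitem[Ran86]{Range} R.~M. Range, \emph{Holomorphic functions and integral representations in several complex variables}, Springer, 1986.

\bibitem[Wan14]{Wang} X.~Wang, \emph{Variation of Bergman kernels of pseudoconvex domains}, arXiv:1402.1960.

\end{thebibliography}

\end{document}
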